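\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbf R}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{The pseudo-Euclidean Jacobi--Chasles theorem\\ from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geodesics on a quadric in pseudo-Euclidean space, and billiard trajectories inside it, stay tangent to fixed pseudo-confocal quadrics. The common tangents of these quadrics form Lagrangian manifolds or, in the light-like case, manifolds with a Legendrian foliation. We give a short proof of this theorem of Khesin and Tabachnikov, in every dimension and signature. The conservation laws come from expanding one determinant in two ways. The reality of the caustics of an ellipsoid, and the Lagrangian and Legendrian properties, come from the kernel of the same matrix.
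\end{abstract}

\tableofcontents

\section{Introduction} \label{intro}

A generic line in Euclidean $n$-space touches $n-1$ members of a confocal family of quadrics. They do not change when the line reflects in a quadric of the family or rolls along a geodesic on one. Khesin and Tabachnikov \cite[Theorem 4.9]{KT} extended this to indefinite scalar products, and so proved the complete integrability of the geodesic flow on an ellipsoid and of the billiard inside it. The new feature is the presence of light-like lines. They touch one quadric fewer, and they form a contact manifold.

The proof in \cite{KT} has several stages. One counts the quadrics through a point, and then passes to the quadrics tangent to a line by means of apparent contours and polar duality. Geodesics are identified with characteristics in the space of lines, and billiards are obtained as limits of geodesic flows in one more dimension. Later proofs are computational. Dragovi\'c and Radnovi\'c \cite{DR} count the real caustics by following the signs of rational functions between their poles. Jovanovi\'c and Jovanovi\'c construct two Lax pairs, one for geodesics and one for billiards \cite{JJ1}, and establish the symplectic and contact integrability with Dirac and Jacobi brackets \cite{JJ2}; see also \cite{KT2}.

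The proof below uses none of these constructions. In Section \ref{det} we attach a matrix to a line and prove two lemmas, one on its determinant and one on its kernel. In Section \ref{int} we deduce the theorem. Each conservation law takes one line, the reality of the caustics follows from the Cauchy--Schwarz inequality, and a single identity gives both the Lagrangian and the Legendrian property. Beyond linear algebra, we need only the constant rank theorem and the Frobenius theorem. The genericity assumptions that are implicit in \cite{KT} are spelled out, and Section \ref{sharp} shows that they cannot be dropped.

The ingredients have a long history in the Euclidean case. Bordered determinants are a classical test for tangency \cite{Sal}. The operator $S$ below describes the cone dual to a tangent cone, and Cayley \cite{Cay} used its quadratic form to prove a theorem of Jacobi on such cones. Moser \cite{Mo} treated confocal quadrics and their tangent cones through perturbations of low rank, with the caustic parameters of a line as eigenvalues and the normals as eigenvectors. Section \ref{det} is a version of his picture that requires no orthogonal projection along the line, so it applies to light-like lines unchanged. Integrals given by cofactor matrices are standard for Benenti systems, see \cite{Bl}, and in \cite{DJR} integrals of this kind are seen to survive reflection because they are diagonal in elliptic coordinates. The principle that orthogonal normals yield integrals in involution is also classical, see \cite{AG,Mo}, and it underlies \cite{KT}. What this note contributes is the short route from these ingredients to the whole pseudo-Euclidean theorem.

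\section{Lines and pseudo-confocal quadrics} \label{det}

\subsection{The determinant of a line}

Let $V=\R^n$, $n\ge2$, with the scalar product $\langle x,y\rangle=\sum\tau_ix_iy_i$, where $\tau_i=\pm1$. We extend it bilinearly to complex vectors and write $x^*$ for the covector $\langle x,\cdot\rangle$. Fix non-zero real numbers $a_1,\dots,a_n$ and set $A={\rm diag}(\tau_1a_1,\dots,\tau_na_n)$. The pseudo-confocal family is
\begin{equation} \label{family}
Q_\lambda:\qquad \langle (A+\lambda)^{-1}x,x\rangle=\sum_{i=1}^n\frac{x_i^2}{a_i+\tau_i\lambda}=1,
\end{equation}
where $\lambda$ is not one of the {\it poles} $-\tau_ia_i$. In \cite{KT} all $a_i$ are positive, that is, $Q_0$ is an ellipsoid. We allow any signs, so a shift of $\lambda$ lets any member of the family play the role of $Q_0$.

Put $G=(A+\lambda)^{-1}$. The line $x+\R v$ is {\it tangent} to $Q_\lambda$, and $Q_\lambda$ is a {\it caustic} of the line, if the equation $\langle G(x+tv),x+tv\rangle=1$ in $t$ has vanishing discriminant
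$$
\Delta=\langle Gx,v\rangle^2-\big(\langle Gx,x\rangle-1\big)\langle Gv,v\rangle .
$$
As usual, this includes tangency at infinity. The definition makes sense for complex $\lambda$ too. Set
$$
K=\begin{pmatrix} A+\lambda & x & v\\ x^* & 1 & 0\\ v^* & 0 & 0\end{pmatrix},
\qquad P_{x,v}(\lambda)=-\det K,\qquad S=A-xx^*.
$$
The operator $S$ is self-adjoint on $V$, and $K$ is self-adjoint on the orthogonal sum of $V$ and the Euclidean plane. We denote the adjugate of a matrix by $\adj$.

\begin{lemma} \label{two}
One has
\begin{equation} \label{main}
P_{x,v}(\lambda)=\det(A+\lambda)\,\Delta=\langle \adj(S+\lambda)\,v,v\rangle .
\end{equation}
\end{lemma}

\proof Eliminating the block $A+\lambda$, or else the entry $1$, we get
$$
\det K=\det(A+\lambda)\det\begin{pmatrix}1-\langle Gx,x\rangle&-\langle Gx,v\rangle\\ -\langle Gx,v\rangle&-\langle Gv,v\rangle\end{pmatrix}
=\det\begin{pmatrix}S+\lambda&v\\ v^*&0\end{pmatrix}.
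$$
The last determinant equals $-v^*\adj(S+\lambda)\,v$.
\proofend

By the first expression in (\ref{main}), the caustics correspond to the roots of $P$ that are not poles, and $P$ does not change when $x$ slides along the line. Since
$\adj(S+\lambda)=\lambda^{n-1}+(\tr S-S)\lambda^{n-2}+\dots$, the second expression gives
\begin{equation} \label{lead}
P_{x,v}(\lambda)=\langle v,v\rangle\,\lambda^{n-1}+\big(\langle v,v\rangle\tr S-\langle Sv,v\rangle\big)\lambda^{n-2}+\dots
\end{equation}
Thus $\deg P\le m$ where, from now on,
$$
m=\begin{cases} n-1&\text{for space- and time-like lines } (\langle v,v\rangle\ne0),\\
n-2&\text{for light-like lines } (\langle v,v\rangle=0).\end{cases}
$$
Call a line {\it exceptional} if $P\equiv0$. Such a line is light-like and touches every quadric of the family.

\subsection{The kernel}

Let $\lambda$ be a root of $P_{x,v}$, and let $z=(y,-c,-s)$ be a non-zero vector in the kernel of $K$, chosen real if $\lambda$ is real. Then
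\begin{equation} \label{ker}
(A+\lambda)y=cx+sv,\qquad \langle x,y\rangle=c,\qquad \langle v,y\rangle=0 .
\end{equation}
Here $y\ne0$, since otherwise $c=s=0$. Geometrically, if $c\ne0$ and $\lambda$ is not a pole, then $y$ is a normal to $Q_\lambda$ at the point of contact $x+(s/c)v$.

\begin{lemma} \label{kernel}
1) The vectors $y,y'$ belonging to distinct roots $\lambda,\lambda'$ are orthogonal.\\
2) If the root $\lambda$ is simple, then $\langle y,y\rangle\ne0$, and the differential of $P_{x,v}(\lambda)$ with respect to $(x,v)$ is a non-zero multiple of $\langle y,c\,dx+s\,dv\rangle$.
\end{lemma}

\proof By (\ref{ker}), both $\langle(A+\lambda)y,y'\rangle$ and $\langle y,(A+\lambda')y'\rangle$ equal $cc'$. Subtracting gives the first claim.

For the second, use the formula $d\det K=\tr(\adj K\cdot dK)$ in the variables $(\lambda,x,v)$. At a simple root this differential is not zero. So $\adj K\neq0$, and $z$ spans the kernel of $K$. The operator $\adj K$ is self-adjoint and takes values in this kernel, hence $\adj K=\kappa zz^*$ with $\kappa\ne0$. Therefore
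$$
d\det K=\kappa\, z^*(dK)z=\kappa\big(\langle y,y\rangle\,d\lambda-2\langle y,c\,dx+s\,dv\rangle\big),
$$
and the coefficient of $d\lambda$ is non-zero because the root is simple.
\proofend

\section{Complete integrability} \label{int}

\subsection{Trajectories and spaces of lines}

The normal to $Q_0$ at $x$ is $\nu=A^{-1}x$. As in \cite{KT}, geodesics and reflections are considered only at {\it non-singular} points, where $\langle\nu,\nu\rangle\ne0$. A geodesic is a curve on $Q_0$ whose acceleration is proportional to $\nu$. A billiard trajectory moves along straight lines, and at a point of $Q_0$ its velocity $v$ changes to the vector $v'$ for which $v'-v$ is proportional to $\nu$ and $v'+v$ is orthogonal to $\nu$. Both motions preserve $\langle v,v\rangle$.

We say that a property holds for {\it generic} geodesics, or billiard trajectories, of a given type (space-, time- or light-like) if, whenever the $n$ poles are distinct, it holds for an open dense set of initial conditions $(x,v)$ of that type, with $x\in Q_0$.

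Let us recall from \cite{KT} the structures on the spaces ${\cal L}_\eps$ of oriented space-like ($\eps=1$), time-like ($\eps=-1$) and light-like ($\eps=0$) lines. The space ${\cal L}_\eps$ has dimension $m+n-1$. It is the quotient of
$$
N_\eps=\{(x,v):\ v\ne0,\ \langle v,v\rangle=\eps\}
$$
by the maps $(x,v)\mapsto(x+rv,tv)$, where $r\in\R$, $t>0$, and $t=1$ unless $\eps=0$. The tangent space to an orbit is spanned by $X=(v,0)$ and, if $\eps=0$, by $E=(0,v)$. Let $\alpha=\langle v,dx\rangle$ and $\omega=d\alpha$, so that
$$
\omega\big((p,q),(p',q')\big)=\langle q,p'\rangle-\langle p,q'\rangle .
$$
On $N_\eps$ the above maps multiply $\alpha$ by $t$, and the kernel of $\omega$ is spanned by $X$. Hence $\omega$ descends to a symplectic form on ${\cal L}_{\pm1}$, and $\ker\alpha$ descends to a field of hyperplanes on ${\cal L}_0$. The latter is a contact structure, because $\omega$ is non-degenerate on $\ker\alpha/(\R X+\R E)=(v^\perp/\R v)\oplus(v^\perp/\R v)$.

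\subsection{The Jacobi--Chasles theorem}

The following is Theorem 4.9 of \cite{KT}, with its conventions made explicit.

\begin{theorem} \label{JC}
1) The polynomial $P_{x,v}$ is constant along every geodesic on $Q_0$, so all tangent lines to the geodesic have the same caustics. For a generic geodesic there are exactly $m-1$ caustics besides $Q_0$.\\
2) The polynomial $P_{x,v}$ is constant along every billiard trajectory in $Q_0$, so all its segments have the same caustics. For a generic trajectory there are exactly $m$ of them.

In 1) and 2), if $Q_0$ is an ellipsoid then all the caustics are real. In fact, for every trajectory, generic or not, $P$ then has degree $m$ and only real roots. For other quadrics, complex caustics are included in the count.\\
3) Let $\lambda_1,\dots,\lambda_m$ be distinct real numbers, none of them a pole. Let $M\subset{\cal L}_\eps$ be the set of non-exceptional lines tangent to $Q_{\lambda_1},\dots,Q_{\lambda_m}$. For $\eps=\pm1$, the set $M$ is a Lagrangian submanifold. For $\eps=0$, it is a submanifold of codimension $n-2$ that carries a codimension one foliation with Legendrian leaves.
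\end{theorem}

\proof {\it Conservation.} If $x\in Q_0$ then
$$
S\nu=x-\langle x,\nu\rangle x=0 .
$$
The operator $C=\adj(S+\lambda)$ is a polynomial in $S$. So it is self-adjoint, and $C\nu$ is proportional to $\nu$. Recall that sliding $x$ in the direction $v$ does not change $P$. Hence $P$ is constant between reflections, and at a reflection (\ref{main}) gives
$$
P_{x,v'}-P_{x,v}=\langle C(v'-v),v'+v\rangle=0 .
$$
Along a geodesic $\dot x=v$, so only the change of $v$ contributes to the derivative:
$$
\frac{d}{dt}P_{x,v}=2\langle C\dot v,v\rangle=0 .
$$
In both formulas a normal vector is paired with a tangent one.

\medskip
{\it Reality.} Let $Q_0$ be an ellipsoid and $x\in Q_0$ a point of the trajectory. Since $\sum x_i^2/a_i=1$, the Cauchy--Schwarz inequality gives, for every complex vector $y$,
\begin{equation} \label{CS}
\langle Sy,\bar y\rangle=\sum a_i|y_i|^2-\Big|\sum\tau_ix_iy_i\Big|^2\ge0,
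\end{equation}
with equality only for multiples of $\nu$. As $\langle\nu,\nu\rangle\ne0$, the real numbers $\langle Sy,\bar y\rangle$ and $\langle y,\bar y\rangle$ cannot both vanish when $y\ne0$. Taking $y=v$, we see from (\ref{lead}) that $\deg P=m$. If $\lambda$ is a root and $y$ is as in (\ref{ker}), then $(S+\lambda)y=sv$ and $\langle v,\bar y\rangle=0$, so
\begin{equation} \label{ray}
\langle Sy,\bar y\rangle+\lambda\langle y,\bar y\rangle=0 .
\end{equation}
It follows that $\langle y,\bar y\rangle\neq0$ and that $\lambda$ is real.

\medskip
{\it The generic count.} For a geodesic, $0$ is a root of $P$. To finish 1) and 2), we check that generically $P$ has $m$ simple roots, none of them a pole. This condition is open, so only its density is in question. By the constant rank theorem, a smooth map with finite fibers between manifolds of equal dimension is a local diffeomorphism on a dense open set. Thus it pulls dense sets back to dense sets. We apply this twice.

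First, $x\mapsto\det(S+\lambda)$ maps $Q_0$ to the $(n-1)$-dimensional space of real monic polynomials of degree $n$ vanishing at $0$. The fibers are finite, because the residues of
$$
\frac{\det(S+\lambda)}{\det(A+\lambda)}=1-\sum\frac{x_i^2}{a_i+\tau_i\lambda}
$$
determine all $x_i^2$. So, after a small change of the initial condition within its type, $S$ has distinct eigenvalues $u_i$, and hence a complex orthonormal eigenbasis.

Now fix $x$, and let $w_i$ be the coordinates of $v$ in this basis. By (\ref{main}),
$$
\frac{P_{x,v}(\lambda)}{\det(S+\lambda)}=\sum\frac{w_i^2}{u_i+\lambda},
$$
so the map $v\mapsto P_{x,v}$ also has finite fibers. The velocities of the given type form a manifold of dimension $m+1$, which is mapped to the space of real polynomials of degree at most $m$. Those tangent to $Q_0$ form a manifold of dimension $m$, which is mapped to the subspace $P(0)=0$. In each case the dimensions agree, and the polynomials with $m$ simple roots avoiding the poles are dense in the target. This proves 1) and 2).

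\medskip
{\it Common tangents.} Let $\widetilde M\subset N_\eps$ be the preimage of $M$, and let $(x,v)\in\widetilde M$. Since $P\not\equiv0$ and $\deg P\le m$, the roots $\lambda_1,\dots,\lambda_m$ are simple. Take the corresponding solutions $(y_j,c_j,s_j)$ of (\ref{ker}). Then $(c_j,s_j)\ne(0,0)$, because $A+\lambda_j$ is invertible. Put also $(y_0,c_0,s_0)=(v,0,1)$. By (\ref{ker}) and Lemma \ref{kernel}, the non-zero vectors $y_0,\dots,y_m$ are pairwise orthogonal and only $y_0$ can be light-like. So they are linearly independent. For $j=0,\dots,m$, set
$$
\xi_j=(s_jy_j,-c_jy_j),\qquad \theta_j=\omega(\cdot,\xi_j)=\langle y_j,c_j\,dx+s_j\,dv\rangle .
$$
The covectors $\theta_j$ are linearly independent too. By Lemma \ref{kernel} they are, up to non-zero factors, the differentials of the functions $\langle v,v\rangle-\eps$, $P(\lambda_1),\dots,P(\lambda_m)$ that locally define $\widetilde M$ in $V\times V$. Hence $\widetilde M$ is a submanifold of dimension $2n-m-1$, and $M$ is a submanifold of codimension $m$ in ${\cal L}_\eps$. The $\omega$-orthogonal complement of $T\widetilde M$ is the space $W$ with basis $\xi_0,\dots,\xi_m$. Now
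\begin{equation} \label{inv}
\theta_i(\xi_j)=(c_is_j-s_ic_j)\,\langle y_i,y_j\rangle=0,
\end{equation}
since the first factor vanishes for $i=j$ and the second for $i\ne j$. Thus $W\subset T\widetilde M$.

If $\eps=\pm1$, both spaces have dimension $n$. So they coincide, $\omega$ vanishes on $\widetilde M$, and $M$ is Lagrangian.

If $\eps=0$, then $\dim W=n-1$ and $\dim\widetilde M=n+1$. The vector $E=(0,y_0)$ is tangent to $\widetilde M$. It is not in $W$, since $y_0$ is not in the span of $y_1,\dots,y_m$. Therefore $\alpha=\omega(E,\cdot)$ is non-zero on $T\widetilde M$, and its kernel there is $W+\R E$. On this kernel $d\alpha=\omega$ vanishes, so by the Frobenius theorem it is tangent to a foliation of $\widetilde M$ with $n$-dimensional leaves. The kernel contains $X=\xi_0$ and $E$, hence the foliation descends to $M$. There its leaves have dimension $n-2$ and are tangent to the contact structure, that is, they are Legendrian.
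\proofend

\subsection{Sharpness of the statement} \label{sharp}

Nothing in this subsection is used in the proof. It shows that the three qualifications in Theorem \ref{JC} are forced. The first is the word ``generic''. If a trajectory lies in the hyperplane $x_i=0$, then the pole $-\tau_ia_i$ is a root of $P$, and one of the caustics degenerates. The other two are explained by the following examples, both in signature $(+,+,+,-)$.

\begin{example}
{\rm Exceptional lines must be omitted in 3). Let $Q_0$ be an ellipsoid, and let a light-like line touch $Q_0$ at $x$ and also touch some $Q_\lambda$ with $\lambda>0$. The scalar product is non-negative on $v^\perp$, with kernel $\R v$. Together with (\ref{CS}), this shows that both terms in (\ref{ray}) are non-negative. So both vanish, and $y$ is proportional to $\nu$ and to $v$. Thus the line is the normal at a singular point of $Q_0$. Conversely, if $v=\nu$ is light-like, then $(y,c,s)=(v,1,\lambda)$ solves (\ref{ker}) for every $\lambda$. Hence the light-like common tangents of $Q_0$ and $Q_\lambda$ are all exceptional. They are parameterized by the surface of singular points, so they do not form a submanifold of codimension $2$ in the $5$-dimensional space ${\cal L}_0$.}
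\end{example}

\begin{example}
{\rm On a hyperboloid, complex caustics must be counted. Take $(a_1,\dots,a_4)=(1,3,5,1)$, $x=(1,0,\sqrt5,1)$ and $v=(0,1,0,0)$. Then $x$ is a non-singular point of $Q_{-2}$, the vector $v$ is tangent to $Q_{-2}$ there, and
$$
P_{x,v}(\lambda)=\lambda^3+\lambda+10=(\lambda+2)(\lambda^2-2\lambda+5).
$$
The corresponding geodesic on $Q_{-2}$ has no other real caustic. The two non-real roots persist for all nearby geodesics and billiard trajectories.}
\end{example}

\begin{remark}
{\rm If the family contains an ellipsoid $Q_\mu$ and $P$ has simple roots, then at most two of the roots are non-real, in agreement with \cite[Theorem 4.8]{KT}. Indeed, suppose that $y_1,y_2$ belong to two roots in the upper half-plane. Then $\bar y_1,\bar y_2$ belong to the conjugate roots. By Lemma \ref{kernel}, the vectors $y_1,y_2$ are independent and all $\langle y_i,\bar y_j\rangle$ vanish. By (\ref{ker}), so do all $\langle Sy_i,\bar y_j\rangle$. A non-zero combination $y$ of $y_1$ and $y_2$ with $\langle x,y\rangle=0$ then satisfies $\langle(A+\mu)y,\bar y\rangle=0$. This is impossible, since that Hermitian form is positive definite.}
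\end{remark}

\end{document}
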